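# Entrywise bounds and exact recovery for the Birkhoff relaxation of graph alignment beyond its phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an entrywise bound for the Birkhoff (doubly stochastic) relaxation of graph alignment. The inputs are two $n\times n$ Gaussian Wigner matrices that agree up to a hidden permutation $\Pi$ and noise of relative size $\sigma$. The solution is known to move away from $\Pi$ at $\sigma\approx n^{-1/2}$, and whether it still identifies $\Pi$ above this level was open. We show that for $n^{-1/2}\le\sigma\le n^{-1/4-\varepsilon}$ the solution equals $t\Pi+W$, where $t=n^{o(1)}/(n\sigma^2)$ and every row of $W$ has norm at most $n^{-1/2+o(1)}$. Consequently, rounding recovers every vertex for all $\sigma\le n^{-1/4-\varepsilon}$. The proof is a leave-one-out analysis. It rests on a delocalization theorem for all matrices that almost commute with a Gaussian Wigner matrix.

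## 1 Introduction

Graph alignment asks for the correspondence between the vertices of two similar weighted graphs. It arises in network de-anonymization, in the comparison of biological networks, and in shape matching. For weight matrices $A$ and $B$, the natural estimator minimizes $\|AX-XB\|_{\mathrm F}$ over permutation matrices, which is an NP-hard problem.

The standard convex substitute minimizes the same objective over doubly stochastic matrices and then rounds the solution. This is the *Birkhoff relaxation*. It has no tuning parameter and performs well in experiments. Its solution has no closed form, however, and Fan, Mao, Wu and Xu [10] left its analysis under noise as an open problem.

### 1.1 Overview

We work in the correlated Gaussian model with noise level $\sigma$. The best available result, due to Massoulié, Varma, Vassaux and Waldspurger [13], shows that the solution is close to the true permutation matrix when $\sigma$ is below $n^{-1/2}$ by logarithmic factors. Above $n^{-1/2}$ this closeness fails [17]. The authors of [13] observe that any correctness guarantee there seems to need different techniques.

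We prove that the relaxation does succeed beyond this transition. For every fixed $\varepsilon>0$ and all $\sigma\le n^{-1/4-\varepsilon}$, the $n$ largest entries of the solution are exactly the correct pairs. We also determine their size up to a factor $n^{o(1)}$. We do not determine the noise level at which rounding finally fails.

The method follows the entrywise eigenvector analysis of Xie [19]. There, a global norm bound is too coarse for a single row, so the row is compared with a version of the problem that is independent of its noise. We use this comparison twice. Removing one vertex bounds the error in its row, and resampling the noise matrix determines the weight on the correct pairs.

For eigenvectors, the Davis–Kahan theorem guarantees that such a modification moves the solution only slightly. Our objective is nearly flat in many directions, so a replacement for that theorem is the main technical step.

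### 1.2 A motivating example

Take $\Pi=I$ and restrict the objective to the matrices $X_t=tI+(1-t)\mathbf 1\mathbf 1^{\mathsf T}/n$. A direct computation gives
$$\mathbb E\|AX_t-X_tB\|_{\mathrm F}^2=n\sigma^2t^2+2(1-t)^2+O(\sigma^2+n^{-1}).$$
The leading terms are minimized at $t=2/(2+n\sigma^2)$. For $\sigma\gg n^{-1/2}$ this weight tends to zero, so $X_t$ is far from $I$. Yet its diagonal entries remain much larger than the others.

This is only a heuristic, because the true minimizer is not on the segment. It suggests comparing the solution with a small multiple of $\Pi$, one row at a time.

### 1.3 Related work

Aflalo, Bronstein and Kimmel [2] gave spectral conditions for convex relaxations to identify an isomorphism. Lyzinski et al. [12] showed that for correlated random graphs the true permutation is typically not the minimizer. Fan et al. [10] proved exact recovery for $\sigma\lesssim1/\log n$ with a regularized relaxation that drops nonnegativity and has an explicit solution. Araya and Tyagi [3] studied a relaxation to the simplex in the noiseless case. The works closest to ours are [17] and [13].

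Other methods tolerate much more noise. Ding and Li [7] give a polynomial-time algorithm for any constant correlation, and the information-theoretic threshold is found in [11, 18]. Our results concern the Birkhoff relaxation itself.

Several of our tools have precedents.

- Leave-one-out arguments were developed in [8, 20, 1], among other works.
- Miolane and Montanari [15] used strictly satisfied optimality conditions to obtain local curvature for the Lasso.
- Theorem 3.3 is a matrix analogue of the no-gaps delocalization of Rudelson and Vershynin [16].
- Its proof uses decoupling by independent copies, as in Costello, Tao and Vu [6]. It also balances entropy against concentration scale by scale, an idea used for Hadamard transforms by Cherapanamjeri and Nelson [5].

### 1.4 Organization

Section 2 introduces the model and the optimality conditions. Section 3 states the entrywise bounds, and Section 4 applies them to recovery. Section 5 discusses what remains open. All proofs are in the Supplement.

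### 1.5 Notations

We write $\|M\|_2$, $\|M\|_{\mathrm F}$ and $\|M\|_{2\to\infty}$ for the spectral norm, the Frobenius norm and the largest Euclidean row norm. The sum and the maximum of the absolute entries are $\|M\|_1$ and $\|M\|_{\max}$. For $\Omega\subset[n]^2$, the matrix $M_\Omega$ keeps the entries in $\Omega$ and sets the others to zero. Put
$$\tau(M)=n^{-1}\operatorname{tr}M,\qquad M^\circ=M-\tau(M)I.$$
The letters $c,C$ denote positive constants that may change from line to line.

An event holds *with high probability* (w.h.p.) if, for every $D>0$, it has probability at least $1-n^{-D}$ for all large $n$. We write $\xi\prec\zeta$ if, for every $\epsilon>0$, the inequality $\xi\le n^\epsilon\zeta$ holds w.h.p. A term is $O_\prec(\zeta)$ if its absolute value is $\prec\zeta$. When a bound is stated for all matrices in a set, it holds for all of them on a single event.

## 2 Preliminaries

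### 2.1 Setup

Let $A$ and $Z$ be independent GOE matrices. Their entries on and above the diagonal are independent centered Gaussians, with variance $1/n$ off the diagonal and $2/n$ on it. For an unknown permutation $\pi$, we observe $A$ and the matrix $B$ given by
$$B_{\pi(i)\pi(j)}=A_{ij}+\sigma Z_{ij}.$$
Let $\mathcal B_n$ be the set of nonnegative matrices with unit row and column sums. The Birkhoff relaxation is
$$\widehat X=\operatorname*{arg\,min}_{X\in\mathcal B_n}f(X),\qquad f(X)=\|AX-XB\|_{\mathrm F}^2 .$$
For $\sigma>0$, the matrices $A$ and $B$ almost surely share no eigenvalue, so the minimizer is unique.

The problem is equivariant under relabeling. Except in the statement of Theorem 4.1, we take $\pi$ to be the identity. Define
$$\mathcal LX=AX-XB,\qquad \mathcal L_0X=AX-XA,$$
so that $\mathcal LX=\mathcal L_0X-\sigma XZ$. Both operators are self-adjoint. Finally, set
$$R=\mathcal L\widehat X,\qquad t=\tau(\widehat X),\qquad W=\widehat X-tI .$$

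### 2.2 Entrywise analysis framework

The optimality conditions provide vectors $\alpha,\beta$ and an entrywise nonnegative matrix $\Gamma$ with
$$\mathcal LR=\alpha\mathbf 1^{\mathsf T}+\mathbf 1\beta^{\mathsf T}+\Gamma,\qquad\langle\Gamma,\widehat X\rangle=0.\tag{2.1}$$
Pairing with $\widehat X$ gives $\mathbf 1^{\mathsf T}\alpha+\mathbf 1^{\mathsf T}\beta=\|R\|_{\mathrm F}^2$. We shift $\alpha$ and $\beta$ by opposite constants so that the two sums are equal.

Every matrix $Y$ with unit row and column sums, nonnegative or not, satisfies
$$\langle\Gamma,Y\rangle=\langle R,\mathcal LY-R\rangle.\tag{2.2}$$
This has two consequences:
$$f(X)-f(\widehat X)=\|\mathcal L(X-\widehat X)\|_{\mathrm F}^2+2\langle\Gamma,X\rangle\qquad(X\in\mathcal B_n),\tag{2.3}$$
$$p:=-\sigma\langle R,Z\rangle=\|R\|_{\mathrm F}^2+\operatorname{tr}\Gamma.\tag{2.4}$$

Applying Cauchy–Schwarz in (2.4) gives $\|R\|_{\mathrm F}\lesssim\sigma\sqrt n$, which is useful only below $n^{-1/2}$. If $R$ were independent of $Z$, then $p$ would be negligible. So (2.4) forces $R$ to depend on $Z$. We will show that, for $\sigma\ll n^{-1/4}$, only the term $tI$ can create enough dependence. This bounds $t$ from below.

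To compare $\widehat X$ with solutions of modified problems, we need the right side of (2.3) to control $X-\widehat X$. Its first term is small on matrices that almost commute with $A$. We show that the second term controls those directions.

## 3 Entrywise bounds for the Birkhoff relaxation

### 3.1 Main results

**Assumption 1.** $0<\sigma\le n^{-1/4-\varepsilon_0}$ for a fixed $\varepsilon_0>0$.

**Assumption 2.** $\sigma\ge n^{-1/2-o(1)}$.

Assumption 2 selects the range at and beyond the transition. It is not needed for recovery.

**Theorem 3.1.** *Under Assumptions 1 and 2,*
$$\frac1{n\sigma^2}\prec t\prec\frac1{n\sigma^2},\qquad \|W\|_{2\to\infty}+\|W^{\mathsf T}\|_{2\to\infty}\prec n^{-1/2}.$$

**Remark 1.** Each row of $W$ sums to $1-t$ and so has norm at least $(1-t)n^{-1/2}$. The row bound is therefore sharp up to $n^{o(1)}$ whenever $t$ stays away from one.

The stability estimate behind Theorem 3.1 is the following.

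**Theorem 3.2.** *Under Assumptions 1 and 2, for all $X\in\mathcal B_n$,*
$$\|\Delta^\circ\|_{\mathrm F}+\sigma\sqrt n\,|\tau(\Delta)|\prec\sqrt e+e,\qquad\text{where }\Delta=X-\widehat X,\quad e=f(X)-f(\widehat X).$$

It rests on a property of $A$ alone: a traceless matrix that almost commutes with $A$ cannot be small on a large set of entries.

**Theorem 3.3.** *For every $\gamma>0$ there is $\kappa>0$ such that the following holds w.h.p. For all $\Delta\in\mathbb R^{n\times n}$ with $\operatorname{tr}\Delta=0$ and all $\Omega\subset[n]^2$ with $|\Omega|\ge n^{2-\kappa}$,*
$$\|\Delta\|_{\mathrm F}\le n^\gamma\big(\|A\Delta-\Delta A\|_{\mathrm F}+n^{-1}\|\Delta_\Omega\|_1\big).$$

### 3.2 Comparison with existing results

Varma, Waldspurger and Massoulié [17] proved $\|\widehat X-I\|_{\mathrm F}^2=o(n)$ for $\sigma$ below roughly $n^{-1}$. This was extended to $n^{-1/2}$, up to logarithmic factors, in [13]. Such a bound implies that rounding matches all but $o(n)$ vertices. It cannot be extended further, since $\|\widehat X-I\|_{\mathrm F}^2$ is of order $n$ above the transition [17].

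Theorem 3.1 describes the solution in a polynomial range of that regime. Most of the mass of $\widehat X$ lies off the diagonal, but it is spread so thinly that the diagonal still dominates entry by entry. The admissible noise grows from $n^{-1/2}$ to $n^{-1/4}$, and the conclusion improves from almost all vertices to all vertices.

## 4 Application to exact recovery

The following result covers approximate minimizers, so it also applies to iterative solvers.

**Theorem 4.1.** *Under Assumption 1, w.h.p. every $X\in\mathcal B_n$ with $f(X)\le f(\widehat X)+1/n$ satisfies*
$$\min_iX_{i\pi(i)}>\max_{(i,j):\,j\ne\pi(i)}X_{ij}.$$
*In particular, taking the largest entry of each row of $X$ returns $\pi$. So does projecting $X$ onto the permutation matrices.*

## 5 Discussion

The Birkhoff relaxation recovers the hidden permutation well beyond the point where its solution ceases to resemble a permutation matrix.

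We do not claim that $n^{-1/4}$ is the true threshold for rounding. The example in Section 1.2 and the experiments in [10] suggest that much larger noise is tolerated, and this remains open. At $\sigma=n^{-1/4}$ the weight $t$ meets the Euclidean norm of a row of $W$. By Remark 1, further progress needs a bound on individual entries that is smaller than the row norm.

Our proof also uses orthogonal invariance, so it does not cover Erdős–Rényi graphs.

# Supplement: Proofs

## A Technical preparations

**Result A.1 (GOE matrices).** We may write $A=USU^{\mathsf T}$, where $S=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $U$ is Haar distributed on $SO(n)$ and independent of $S$. W.h.p., $\|A\|_2,\|Z\|_2\le3$. By eigenvalue rigidity [9], w.h.p. every interval of length $\ell\ge n^{-2/3}$ contains at most $C\ell n$ eigenvalues of $A$. If the interval lies in $[-1,1]$, it contains at least $c\ell n$.

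**Result A.2 ([14, Theorem 5.17]).** Let $U,Q$ be independent Haar matrices in $SO(n)$ and $SO(n')$, with $n/2\le n'\le n$. If $\Phi$ is $L$-Lipschitz in each argument for the Frobenius norm, then for $s>0$ and large $n$,
$$\mathbb P\{\Phi(U,Q)\le\mathbb E\Phi-s\}\le e^{-cns^2/L^2}.$$

**Result A.3 ([4]).** A nonzero polynomial $q$ of degree at most four in independent standard Gaussians satisfies $\mathbb P\{|q|\le s(\mathbb Eq^2)^{1/2}\}\le Cs^{1/4}$.

**Result A.4.** The following are immediate from Gaussian and chi-squared tail bounds.

(a) Let $a$ have independent centered Gaussian entries of variance $O(1/n)$. If $M$ is independent of $a$, then $\|Ma\|_2\prec n^{-1/2}\|M\|_{\mathrm F}$. If $M$ is independent of $Z$, then $|\langle M,Z\rangle|\prec n^{-1/2}\|M\|_{\mathrm F}$.

(b) A uniform unit vector $y\in\mathbb R^n$ has $\|y\|_\infty\prec n^{-1/2}$. Its projection onto a fixed subspace of dimension $d\ge\frac12\log^2n$ has squared norm at least $d/(2n)$ w.h.p.

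(c) If the law of $v$ is invariant under the orthogonal maps fixing $\mathbf 1$, then $\|v\|_\infty\prec n^{-1/2}\|v\|_2$. This follows by applying (b) to the component of $v$ orthogonal to $\mathbf 1$.

## B Auxiliary results

Assumption 1 is in force throughout this section.

**Lemma B.1 (Multipliers).** *W.h.p.,*
$$\|R\|_{\mathrm F}\le C\min(1,\sigma\sqrt n),\qquad \|\mathcal LR\|_{\mathrm F}\le C,$$
$$\|\alpha^+\|_2+\|\beta^+\|_2\le Cn^{-1/2},\qquad\|\alpha\|_1+\|\beta\|_1\le C,$$
*where $\alpha^+,\beta^+$ are the entrywise positive parts.*

**Lemma B.2 (Adding the noise directions).** *Let $Z'$ be a further independent GOE matrix. For every $\gamma\in(0,1/4)$ there is $\kappa\in(0,\gamma]$ such that the following holds w.h.p., for all sets $\Omega$ of at least $n^{2-\kappa}$ off-diagonal positions.*

*For all traceless $\Delta$ and all $s,s'\in\mathbb R$,*
$$\|\Delta\|_{\mathrm F}+\sqrt n(|s|+|s'|)\le n^\gamma\big(\|\mathcal L_0\Delta-sZ-s'Z'\|_{\mathrm F}+n^{-1}\|\Delta_\Omega\|_1\big).\tag{B.1}$$
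*For all $\Delta$,*
$$\|\Delta^\circ\|_{\mathrm F}+\sigma\sqrt n|\tau(\Delta)|\le2n^\gamma\big(\|\mathcal L\Delta\|_{\mathrm F}+n^{-1}\|\Delta_\Omega\|_1\big).\tag{B.2}$$

**Lemma B.3 (A priori bound).** *For all $X\in\mathcal B_n$,*
$$1-\tau(X)+\|X^\circ\|_{\mathrm F}+\sigma\sqrt n\,\tau(X)\prec\|\mathcal LX\|_{\mathrm F}.$$
*In particular, $\|W\|_{\mathrm F}+\sigma\sqrt n\,t\prec1$. Under Assumption 2, also $1\prec\|R\|_{\mathrm F}$.*

A bound on $1-\tau(X)$ of this type is what gives recovery below the transition (compare [13]). We claim no novelty for that part of the lemma.

**Lemma B.4 (Many constraints are strongly active).** *Under Assumption 2, for every $\kappa\in(0,1/4)$, w.h.p. there is a set $\Omega$ of at least $n^{2-\kappa}$ off-diagonal positions on which $\Gamma_{ij}\ge n^{-1-\kappa}$. For this set and all $X\in\mathcal B_n$,*
$$n^{-1}\|(X-\widehat X)_\Omega\|_1\le n^\kappa\langle\Gamma,X\rangle.\tag{B.3}$$

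## C Proof of Theorem 3.3

For $\delta\in(0,1]$ define
$$F_\delta(\Delta)=n^{-1}\min\{\|\Delta_\Omega\|_1:|\Omega|\ge\delta n^2\}.$$
This function is positively homogeneous and $1$-Lipschitz for the Frobenius norm. We bound it from below first for one matrix, then for all matrices that are block diagonal in the eigenbasis of $A$.

### C.1 The mean for a fixed matrix

We claim that if $N$ is deterministic, $\operatorname{tr}N=0$ and $\delta\ge4/n$, then
$$\mathbb EF_\delta(UNU^{\mathsf T})\ge c\delta^5\|N\|_{\mathrm F}.\tag{C.1}$$

Assume $N\neq0$. An off-diagonal entry of $UNU^{\mathsf T}$ has the law of $\xi=r_1^{\mathsf T}Nr_2$, where $(r_1,r_2)$ is a uniform orthonormal pair. The fourth moments of such a pair give
$$\mathbb E\xi^2=\frac{(n+1)\|N\|_{\mathrm F}^2-(\operatorname{tr}N)^2-\operatorname{tr}(N^2)}{n(n-1)(n+2)}\ge\frac{\|N\|_{\mathrm F}^2}{2n^2}.$$

Construct the pair from independent standard Gaussian vectors $g,h$ by Gram–Schmidt. Let $h_\perp$ be the component of $h$ orthogonal to $g$. Then
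$$\|g\|_2^2\,g^{\mathsf T}Nh-\langle g,h\rangle\,g^{\mathsf T}Ng=\chi\xi,\qquad\chi=\|g\|_2^3\|h_\perp\|_2 .$$
The left side is a polynomial of degree four. The factor $\chi$ is independent of $\xi$ and is at most $2(\mathbb E\chi^2)^{1/2}$ with probability at least $3/4$. Result A.3 therefore yields
$$\mathbb P\{|\xi|\le s\|N\|_{\mathrm F}/n\}\le Cs^{1/4}.$$

Take $s=c\delta^4$ with $c$ small. By Markov's inequality, with probability at least $1/2$, at most $\delta n^2/4$ off-diagonal entries have absolute value below $s\|N\|_{\mathrm F}/n$. The diagonal has at most $\delta n^2/4$ positions. Every admissible $\Omega$ then contains at least $\delta n^2/2$ larger entries, which proves (C.1).

### C.2 A tail bound that ignores a low-dimensional part

Fix a matrix $M$ and an orthogonal projection $P$ of rank $k\le n/2$. Put
$$N=M-PMP,\qquad\overline N=N-\frac{\operatorname{tr}N}{n-k}(I-P).$$
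We claim that for $\delta^2\ge8/n$ and $\overline N\ne0$,
$$\mathbb P\big\{F_\delta(UMU^{\mathsf T})\le c_1\delta^{10}\|\overline N\|_{\mathrm F}\big\}\le C\exp\Big(-c\,\delta^{21}n\frac{\|\overline N\|_{\mathrm F}^2}{\|N\|_2^2}\Big),\tag{C.2}$$
where $c_1>0$ is an absolute constant.

Call $U$ *bad* if the event in (C.2) occurs. Let $q=\lceil2/\delta\rceil$. Independently of $U$, draw independent Haar elements $Q_1,\dots,Q_q$ of the subgroup of $SO(n)$ that fixes the range of $P$ pointwise. The matrices $U_a=UQ_a$ are Haar distributed and are i.i.d. given $U$. By Jensen's inequality,
$$\mathbb P(U\text{ is bad})^q\le\mathbb P(U_1,\dots,U_q\text{ are all bad}).$$

Suppose all are bad, with witnessing sets $\Omega_a$ of density at least $\delta$. A uniformly random position belongs to a number $\nu$ of these sets, and $\mathbb E\nu\ge q\delta\ge2$. Hence $\mathbb E\nu(\nu-1)\ge q^2\delta^2/2$. So two of the sets, say $\Omega_a$ and $\Omega_b$, intersect in density at least $\delta^2/2$.

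Subtracting the corresponding matrices cancels $PMP$:
$$U_aMU_a^{\mathsf T}-U_bMU_b^{\mathsf T}=U_a(N-QNQ^{\mathsf T})U_a^{\mathsf T},\qquad Q=Q_a^{\mathsf T}Q_b .$$
It follows that $\Phi(U_a,Q)\le2c_1\delta^{10}\|\overline N\|_{\mathrm F}$, where
$$\Phi(U,Q)=F_{\delta^2/2}\big(U(N-QNQ^{\mathsf T})U^{\mathsf T}\big).$$

For fixed $a\neq b$, the matrices $U_a$ and $Q$ are independent and Haar distributed on their groups. The function $\Phi$ is $4\|N\|_2$-Lipschitz in each argument. Since $N-QNQ^{\mathsf T}$ is traceless, (C.1) and convexity give
$$\mathbb E\Phi\ge c\delta^{10}\|N-\mathbb E\,QNQ^{\mathsf T}\|_{\mathrm F}=c\delta^{10}\|\overline N\|_{\mathrm F}.$$
Choose $c_1$ small. Apply Result A.2, sum over the at most $q^2$ pairs, and take the $q$th root. This proves (C.2).

### C.3 All block diagonal matrices

Fix an integer $m\ge3$ with $3/m\le\gamma$, and set
$$\theta=1/m,\qquad\kappa=\theta^2/100,\qquad\delta=n^{-\kappa},\qquad\eta=\delta^{11}.$$
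Fix a partition of $[n]$ into blocks of size at most $b=Cn^{1-2\theta}$. We claim that with probability at least $1-e^{-n^{1/3}}$,
$$F_\delta(UMU^{\mathsf T})\ge n^{-\theta/4}\quad\text{for all block diagonal }M\text{ with }\operatorname{tr}M=0,\ \|M\|_{\mathrm F}=1.\tag{C.3}$$

**Choosing a scale.** For such an $M$, let $\nu_1\ge\dots\ge\nu_n$ be the eigenvalues of $M^{\mathsf T}M+MM^{\mathsf T}$. Choose an orthonormal eigenbasis in which each vector is supported in one block. Let $P_k$ project onto the first $k$ of these vectors. Put $T_k=\sum_{l>k}\nu_l$ and $N_k=M-P_kMP_k$.

Since $T_k=\|M(I-P_k)\|_{\mathrm F}^2+\|(I-P_k)M\|_{\mathrm F}^2$, we have
$$T_k/2\le\|N_k\|_{\mathrm F}^2\le T_k,\qquad\|N_k\|_2^2\le4\nu_{k+1}.\tag{C.4}$$

Let $k_0=0$ and $k_j=\lfloor n^{j\theta}\rfloor$ for $1\le j\le m$. Let $j$ be the first index with $T_{k_{j+1}}\le\eta^2T_{k_j}$. Such an index exists with $j\le m-1$, because $T_n=0$. Write $k=k_j$ and $r=k_{j+1}$. Then
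$$\sqrt{T_k}\ge\eta^m=n^{-0.11\theta},\qquad T_k\ge\tfrac14\eta^2rn^{-\theta}\nu_{k+1}.\tag{C.5}$$
The first bound follows from the minimality of $j$ and $T_0=2$. For the second, if $j\ge1$, minimality gives
$$T_k>\eta^2T_{k_{j-1}}\ge\eta^2(k_j-k_{j-1})\nu_{k+1}.$$
If $j=0$, use $T_0\ge\nu_1$ and $r\le n^\theta$.

Because $M$ is traceless, $|\operatorname{tr}N_k|=|\operatorname{tr}(P_kMP_k)|\le\sqrt k$. As $k\le n^{1-\theta}$, this gives $\|N_k-\overline N_k\|_{\mathrm F}\le2n^{-\theta/2}$. By (C.4) and (C.5), $\|\overline N_k\|_{\mathrm F}\ge\sqrt{T_k}/2$ for large $n$. Now (C.2) and $43\kappa\le\theta/2$ yield
$$\mathbb P\big\{F_\delta(UMU^{\mathsf T})\le\tfrac12c_1\delta^{10}\sqrt{T_k}\big\}\le C\exp(-c\,r\,n^{1-3\theta/2}).\tag{C.6}$$

**The union bound.** Sort the matrices $M$ into $O(\log n)$ classes, according to $j$ and to the power of two $\omega$ with $\omega\le\sqrt{T_k}<2\omega$.

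Within a class, each $M$ lies within $\sqrt{T_r}\le2\eta\omega$ of $P_rMP_r$. The latter is block diagonal, has rank at most $r$, and has Frobenius norm at most one. It is therefore a sum of $r$ terms $uv^{\mathsf T}$, where $u,v$ have norm at most one and are supported in a common block. All such sums are covered by $\exp(Crb\log n)$ Frobenius balls of radius $1/n$.

For each ball, select one member of the class whose truncation $P_rMP_r$ lies in that ball, if there is one. Every member of the class is within $4\eta\omega+2/n\le5\eta\omega$ of a selected matrix.

Since $b\log n=o(n^{1-3\theta/2})$, we can sum (C.6) over all selected matrices in all classes. Outside an event of probability $e^{-n^{1/3}}$, every $M$ then satisfies
$$F_\delta(UMU^{\mathsf T})\ge\big(\tfrac12c_1\delta^{10}-5\delta^{11}\big)\omega\ge c\,n^{-10\kappa-0.11\theta}\ge n^{-\theta/4}.$$
This proves (C.3).

### C.4 Reduction to block diagonal matrices

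Condition on the eigenvalues of $A$, and put $\ell=n^{-2\theta}$. For $s\in[0,\ell)$, the grid $s+\ell\mathbb Z$ partitions the eigenvalues into blocks. These have size at most $Cn^{1-2\theta}$ by Result A.1. At most $n+1$ distinct partitions arise, so w.h.p. (C.3) holds for all of them.

Let $\Delta=UMU^{\mathsf T}$ be traceless with $\|\Delta\|_{\mathrm F}=1$. If $\|\mathcal L_0\Delta\|_{\mathrm F}\ge n^{-3\theta}$, the conclusion holds. Otherwise, let $M_s$ be the block diagonal part of $M$ for the shift $s$.

A uniformly random shift separates $\lambda_i$ from $\lambda_j$ with probability at most $|\lambda_i-\lambda_j|/\ell$. Hence, for some $s$,
$$\|M-M_s\|_{\mathrm F}^2\le\ell^{-1}\sum_{i,j}|\lambda_i-\lambda_j|M_{ij}^2\le\ell^{-1}\|\mathcal L_0\Delta\|_{\mathrm F}\le n^{-\theta}.$$
The matrix $M_s$ is traceless and has Frobenius norm at least $1/2$. By (C.3),
$$F_\delta(\Delta)\ge\tfrac12n^{-\theta/4}-n^{-\theta/2}\ge n^{-3\theta}.$$
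Since $3\theta\le\gamma$, the theorem follows. ∎

## D Proofs of the lemmas in Section B

### D.1 Proof of Lemma B.1

Comparing $\widehat X$ with $\mathbf 1\mathbf 1^{\mathsf T}/n$ and with $I$ bounds $\|R\|_{\mathrm F}$. Then $G=\mathcal LR$ satisfies $\|G\|_{\mathrm F}\le(\|A\|_2+\|B\|_2)\|R\|_{\mathrm F}\le C$.

Average row $i$ of (2.1). Since $\Gamma\ge0$ and $\mathbf 1^{\mathsf T}\beta\ge0$, we get $\alpha_i\le(G\mathbf 1)_i/n$. Thus $\|\alpha^+\|_2\le Cn^{-1/2}$. Since $\mathbf 1^{\mathsf T}\alpha\ge0$, also $\|\alpha\|_1\le2\|\alpha^+\|_1\le C$. The argument for $\beta$ is the same. ∎

### D.2 Proof of Lemma B.2

Apply Theorem 3.3 with $\gamma_0=\gamma/4$, decreasing $\kappa$ if necessary. Put $\eta=n^{-4\gamma_0}$. Let $u_i$ be the eigenvectors of $A$, and let $\mathcal P$ project onto the span of the matrices $u_iu_j^{\mathsf T}$ with $|\lambda_i-\lambda_j|\le\eta$. Then $\|\mathcal P\mathcal L_0\Delta\|_{\mathrm F}\le\eta\|\Delta\|_{\mathrm F}$.

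The eigenvalues lie in $[-3,3]$, so there are at least $c\eta n^2$ such pairs by Cauchy–Schwarz. Given $A$, the matrices $\mathcal PZ$ and $\mathcal PZ'$ are independent isotropic Gaussian vectors in a space of dimension at least $c\eta n^2$, with coordinate variance $2/n$. So w.h.p., for all $s,s'$,
$$\|\mathcal P(sZ+s'Z')\|_{\mathrm F}\ge c\sqrt\eta\,v,\qquad v:=\sqrt n(|s|+|s'|).$$

Write $e=\|\mathcal L_0\Delta-sZ-s'Z'\|_{\mathrm F}$. The preceding bounds and Theorem 3.3 give
$$v\le C\eta^{-1/2}e+C\eta^{1/2}\|\Delta\|_{\mathrm F},\qquad \|\Delta\|_{\mathrm F}\le n^{\gamma_0}\big(e+3v+n^{-1}\|\Delta_\Omega\|_1\big).$$
Substitute the first inequality into the second. As $n^{\gamma_0}\eta^{1/2}\to0$, we obtain
$$\|\Delta\|_{\mathrm F}+v\le Cn^{3\gamma_0}\big(e+n^{-1}\|\Delta_\Omega\|_1\big),$$
which implies (B.1).

For (B.2), use
$$\mathcal L\Delta=\mathcal L_0\Delta^\circ-\sigma\tau(\Delta)Z-\sigma\Delta^\circ Z,\qquad(\Delta^\circ)_\Omega=\Delta_\Omega .$$
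Apply (B.1) with $s'=0$. The extra term $3n^\gamma\sigma\|\Delta^\circ\|_{\mathrm F}$ is absorbed on the left because $\gamma<1/4$. ∎

### D.3 Proof of Lemma B.3

Split $[-1,1]$ into $m=\lceil\log^2n\rceil$ equal intervals. Let $\varphi_k$ be the tent function of height one supported on the $k$th interval. It is $m$-Lipschitz. Attach to each vertex the vectors
$$\xi_i=\big((\varphi_k(A)\mathbf 1)_i\big)_{k\le m},\qquad\zeta_i=\big((\varphi_k(B)\mathbf 1)_i\big)_{k\le m}.$$

**The vectors $\xi_i$ are separated.** For $i\ne j$,
$$\|\xi_i-\xi_j\|_2^2=2n\sum_k\langle y,\varphi_k(S)y'\rangle^2,$$
where $y=U^{\mathsf T}(e_i-e_j)/\sqrt2$ and $y'=U^{\mathsf T}\mathbf 1/\sqrt n$ form a uniform orthonormal pair.

The vectors $\varphi_k(S)y'$ are mutually orthogonal. By Results A.1 and A.4(b), each has squared norm at least $c/m$ w.h.p. Their span meets $(y')^\perp$ in dimension at least $m-1$, and $y$ is uniform on the unit sphere of $(y')^\perp$. Applying A.4(b) again gives $\|\xi_i-\xi_j\|_2^2\ge c$ w.h.p.

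**The vectors $\xi_j$ and $\zeta_j$ are close.** The matrix $D_k=\varphi_k(A)-\varphi_k(B)$ has an orthogonally invariant law, and
$$\|D_k\|_{\mathrm F}\le m\|A-B\|_{\mathrm F}\prec\sigma\sqrt n .$$
Invariance and A.4(b) give $\|D_k\mathbf 1\|_2\prec\|D_k\|_{\mathrm F}$. Then A.4(c) gives $\|D_k\mathbf 1\|_\infty\prec\sigma$, so $\max_j\|\xi_j-\zeta_j\|_2\prec\sigma$. We conclude that w.h.p. $\|\xi_i-\zeta_j\|_2^2\ge c$ for all $i\ne j$.

**Testing $X$.** For $X\in\mathcal B_n$, the unit row and column sums give
$$\sum_{i,j}X_{ij}\|\xi_i-\zeta_j\|_2^2=\mathbf 1^{\mathsf T}H\mathbf 1,$$
where
$$H=\sum_k\big[\varphi_k(A)^2X-2\varphi_k(A)X\varphi_k(B)+X\varphi_k(B)^2\big].$$
In the eigenbases of $A$ and $B$, the map $X\mapsto H$ multiplies the entry indexed by eigenvalues $(\lambda,\mu)$ by
$$\sum_k(\varphi_k(\lambda)-\varphi_k(\mu))^2\le2m|\lambda-\mu|.$$
Thus $\|H\|_{\mathrm F}\le2m\|\mathcal LX\|_{\mathrm F}$. Nonnegativity of $X$ now yields
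$$c\,(n-\operatorname{tr}X)\le\mathbf 1^{\mathsf T}H\mathbf 1\le2mn\|\mathcal LX\|_{\mathrm F}.$$
Hence $1-\tau(X)\prec\|\mathcal LX\|_{\mathrm F}$.

Apply (B.2) with $\Omega$ equal to all off-diagonal positions. Then $n^{-1}\|X_\Omega\|_1=1-\tau(X)$, which proves the main inequality. The bound on $W$ and $t$ follows from Lemma B.1. Under Assumption 2,
$$1=(1-t)+t\prec(1-t)+\sigma\sqrt n\,t\prec\|R\|_{\mathrm F}.\qquad∎$$

### D.4 Proof of Lemma B.4

Put $\mu=\kappa/27$. We test $\Gamma$ against a flat matrix that has unit row and column sums and almost commutes with $A$.

Split $[-3,3]$ into $O(n^\mu)$ intervals of length at most $n^{-\mu}$. Let $w_b$ be the projection of $\mathbf 1$ onto the spectral subspace of $A$ for the $b$th interval. Omitting zero vectors, set
$$Y=\sum_bw_bw_b^{\mathsf T}/\|w_b\|_2^2 .$$
Then $Y$ is symmetric, $Y\mathbf 1=\mathbf 1$, and $\|Y\|_{\mathrm F}\le Cn^{\mu/2}$. Moreover, w.h.p.,
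$$\|\mathcal LY\|_{\mathrm F}\le(n^{-\mu}+3\sigma)\|Y\|_{\mathrm F}\le Cn^{-\mu/2},\qquad\|Y\|_{\max}\le n^{2\mu-1}.$$
The last bound is A.4(c) applied to each $w_b$. By Lemma B.3, $\|R\|_{\mathrm F}\ge n^{-\mu/4}$ w.h.p. So (2.2) gives
$$-\langle\Gamma,Y\rangle\ge\tfrac12\|R\|_{\mathrm F}^2\ge n^{-\mu}.\tag{D.1}$$

We next discard the rows and columns with very negative multipliers. Let
$$I_0=\{i:\alpha_i<-n^{10\mu-1}\},\qquad J_0=\{j:\beta_j<-n^{10\mu-1}\}.$$
By Lemma B.1, both sets have size at most $Cn^{1-10\mu}$. Let $E$ be the set of positions $(i,j)$ with $i\in I_0$ or $j\in J_0$. With $G=\mathcal LR$,
$$|\langle G_E,Y\rangle|\le\|G\|_{\mathrm F}\|Y\|_{\max}|E|^{1/2}\le Cn^{-3\mu}.$$
The rows of $Y$ sum to one, and $\alpha_i<0$ on $I_0$. Therefore
$$\sum_{(i,j)\in E}\alpha_iY_{ij}\le\sum_{i\in I_0}\alpha_i+\|\alpha\|_1|J_0|\,\|Y\|_{\max}\le Cn^{-8\mu}.$$
The same bound holds for $\beta$. By (2.1), $-\langle\Gamma_E,Y\rangle\le Cn^{-3\mu}$. Together with (D.1), this gives
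$$\|\Gamma_{E^c}\|_1\ge\tfrac12n^{1-3\mu}.$$

Outside $E$ we have $0\le\Gamma_{ij}\le|G_{ij}|+2n^{10\mu-1}$, so $\|\Gamma_{E^c}\|_{\mathrm F}\le Cn^{10\mu}$. Entries below $n^{-1-4\mu}$ contribute at most $n^{1-4\mu}$ to $\|\Gamma_{E^c}\|_1$. By Cauchy–Schwarz, at least $cn^{2-26\mu}$ entries are at least $n^{-1-4\mu}$. Removing the diagonal leaves the required set $\Omega$.

Finally, $\widehat X$ vanishes on $\Omega$ by (2.1), and $X\ge0$. This gives (B.3). ∎

## E Proofs for Section 3

### E.1 Proof of Theorem 3.2

Fix $\gamma\in(0,1/4)$. Take $\kappa\le\gamma$ from Lemma B.2 and $\Omega$ from Lemma B.4. By (B.2) and (B.3),
$$\|\Delta^\circ\|_{\mathrm F}+\sigma\sqrt n|\tau(\Delta)|\le2n^{2\gamma}\big(\|\mathcal L\Delta\|_{\mathrm F}+\langle\Gamma,X\rangle\big).$$
By (2.3), the bracket is at most $\sqrt e+e$. Since $\gamma$ is arbitrary, the theorem follows. ∎

### E.2 Proof of the row bound in Theorem 3.1

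By symmetry and a union bound, it suffices to treat the last row and column. Write
$$A=\begin{pmatrix}A'&a\\a^{\mathsf T}&A_{nn}\end{pmatrix},\qquad B=\begin{pmatrix}B'&b\\b^{\mathsf T}&B_{nn}\end{pmatrix},\qquad b=a+\sigma z .$$
In this subsection, primes refer to the problem for $(A',B')$. Its minimizer is $X'=t'I+W'$, its residual is $R'$, and its multipliers are $\alpha',\beta',\Gamma'$.

After rescaling by $\sqrt{n/(n-1)}$, this is our model in dimension $n-1$. Lemmas B.1 and B.3 therefore give
$$\|R'\|_{\mathrm F}+\|W'\|_{\mathrm F}+\sigma\sqrt n\,t'\prec1.$$
Since $(W',R')$ is independent of $(a,b)$, Result A.4(a) gives
$$\|W'b\|_2+\|W'^{\mathsf T}a\|_2+\|R'b\|_2+\|R'^{\mathsf T}a\|_2\prec n^{-1/2}.\tag{E.1}$$

**A competitor with an explicit last row.** Put $h=(1-t')/(n-1)$ and
$$\widetilde X=\begin{pmatrix}(1-h)X'&h\mathbf 1\\h\mathbf 1^{\mathsf T}&t'\end{pmatrix}\in\mathcal B_n .$$
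The upper left block of $\mathcal L\widetilde X$ is $(1-h)R'+h(a\mathbf 1^{\mathsf T}-\mathbf 1b^{\mathsf T})$. By (E.1), its squared Frobenius norm is at most $\|R'\|_{\mathrm F}^2+O_\prec(1/n)$.

The upper right block, the transposed lower left block and the corner entry are, respectively,
$$h(A'-B_{nn}I)\mathbf 1-\sigma t'z+ht'b-(1-h)W'b,$$
$$h(A_{nn}I-B')\mathbf 1-\sigma t'z-ht'a+(1-h)W'^{\mathsf T}a,$$
$$-\sigma(hz^{\mathsf T}\mathbf 1+t'Z_{nn}).$$
Each has norm $\prec n^{-1/2}$. Hence
$$f(\widetilde X)\le\|R'\|_{\mathrm F}^2+O_\prec(1/n).\tag{E.2}$$

**A lower bound on the optimum.** Write
$$\widehat X=\begin{pmatrix}X_1&y\\x^{\mathsf T}&\widehat X_{nn}\end{pmatrix}.$$
The upper left block of $R$ is $R_1=\mathcal L'X_1+ax^{\mathsf T}-yb^{\mathsf T}$, and
$$f(\widehat X)\ge\|R_1\|_{\mathrm F}^2\ge\|R'\|_{\mathrm F}^2+2\langle R',R_1-R'\rangle .$$
The row and column sums of $X_1$ are $\mathbf 1-y$ and $\mathbf 1-x$. So (2.1) for the smaller problem gives
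$$\langle R',R_1-R'\rangle=\langle\Gamma',X_1\rangle-\alpha'^{\mathsf T}y-\beta'^{\mathsf T}x+a^{\mathsf T}R'x-y^{\mathsf T}R'b .$$
The first term is nonnegative. Since $x,y\ge0$, only the positive parts of $\alpha'$ and $\beta'$ can lower the sum. Lemma B.1 and (E.1) now give
$$f(\widehat X)\ge\|R'\|_{\mathrm F}^2-O_\prec\big(n^{-1/2}(\|x\|_2+\|y\|_2)\big).\tag{E.3}$$

**Closing the estimate.** Let $d=\|(\widetilde X-\widehat X)^\circ\|_{\mathrm F}$. Then $\|x\|_2+\|y\|_2\le2d+Cn^{-1/2}$. By (E.2) and (E.3),
$$f(\widetilde X)-f(\widehat X)\prec n^{-1}+n^{-1/2}d .$$
Theorem 3.2 yields
$$d\prec n^{-1/2}+n^{-1/4}d^{1/2}+n^{-1/2}d,$$
and therefore $d\prec n^{-1/2}$.

Every entry in the last row and column of $\widetilde X^\circ$ has absolute value at most $h$. The last row and column of $W=\widehat X^\circ$ thus have norm at most $d+h\sqrt n\prec n^{-1/2}$. ∎

### E.3 Proof of the bounds on $t$ in Theorem 3.1

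Keep $A$ and replace $Z$ by an independent copy $Z'$. In this subsection, primes refer to the resulting problem, whose minimizer is $X'=t'I+W'$. Then $\mathcal L'=\mathcal L+\mathcal E$, where $\mathcal EY=\sigma Y(Z-Z')$. Define
$$\rho=\|R-R'\|_{\mathrm F},\qquad w=\|W-W'\|_{\mathrm F},\qquad g=\langle\Gamma,X'\rangle,\qquad u=\sigma\sqrt n\,(t+t').$$
Recall from (2.4) that $p,p'\ge0$.

The residual $R'$ is independent of $Z$, and $R$ is independent of $Z'$. By A.4(a) and Assumption 2,
$$\sigma|\langle R',Z\rangle|+\sigma|\langle R,Z'\rangle|\prec\sigma n^{-1/2}\prec\sigma^2.\tag{E.4}$$
Writing $p=-\sigma\langle R-R',Z\rangle-\sigma\langle R',Z\rangle$, and likewise for $p'$, we obtain
$$p+p'\prec\sigma\sqrt n\,\rho+\sigma^2.\tag{E.5}$$

**Stability.** We have
$$R'-R=\mathcal L_0(W'-W)+\sigma tZ-\sigma t'Z'+\sigma(WZ-W'Z').$$
The last term has Frobenius norm $\prec\sigma$ by Lemma B.3. Apply (B.1) on the set $\Omega$ of Lemma B.4, and use (B.3). This gives
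$$w+u\prec\rho+g+\sigma.\tag{E.6}$$

**Comparing the optimality conditions.** Apply (2.2) to each problem, with $Y$ equal to the minimizer of the other, and add the results:
$$\rho^2+g+\langle\Gamma',\widehat X\rangle=\langle R',\mathcal E\widehat X\rangle-\langle R,\mathcal EX'\rangle .$$
Substitute $\widehat X=tI+W$ and $X'=t'I+W'$ on the right. By (E.4), the multiples of $I$ contribute $tp'+t'p+O_\prec(\sigma^2)$. The remaining terms are
$$\langle R'-R,\mathcal EW\rangle+\langle R,\mathcal E(W-W')\rangle=O_\prec(\sigma\rho+\sigma w).$$
Bound $w$ by (E.6), drop the nonnegative term $\langle\Gamma',\widehat X\rangle$, and absorb $\sigma\rho$ and $\sigma g$ on the left. We get
$$\rho^2+g\prec tp'+t'p+\sigma^2.\tag{E.7}$$

**The lower bound.** Inserting (E.5) into (E.7) gives $\rho^2\prec u\rho+\sigma^2$, so $\rho\prec u+\sigma$. Lemma B.3, (2.4) and (E.5) then imply
$$1\prec\|R\|_{\mathrm F}^2\le p\prec n\sigma^2(t+t')+\sigma^2\sqrt n .$$
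By Assumption 1, $\sigma^2\sqrt n\le n^{-2\varepsilon_0}$. Hence $(n\sigma^2)^{-1}\prec t+t'$.

Given $A$, the variables $t$ and $t'$ are i.i.d. For every $s$, Jensen's inequality therefore gives
$$\mathbb P(t<s)^2\le\mathbb P(t<s,\ t'<s)\le\mathbb P(t+t'<2s).$$
It follows that $(n\sigma^2)^{-1}\prec t$.

**The upper bound.** We have $(n\sigma^2)^{-1}\ge n^{-1/2+2\varepsilon_0}$. The lower bound and Section E.2 thus show that w.h.p. every diagonal entry of $\widehat X$ is positive. By (2.1), $\operatorname{tr}\Gamma=0$, so $p=\|R\|_{\mathrm F}^2\le C$. The same holds for $p'$.

Now (E.7) gives $\rho^2+g\prec t+t'+\sigma^2$. In particular $g\prec1$, so $g^2\prec g$. By (E.6),
$$n\sigma^2(t+t')^2=u^2\prec t+t'+\sigma^2 .$$
Therefore $t\prec(n\sigma^2)^{-1}+n^{-1/2}\prec(n\sigma^2)^{-1}$. ∎

## F Proof of Theorem 4.1

Suppose the failure probability exceeds $n^{-D}$ along a subsequence, for some $D$. Pass to a further subsequence along which $\log\sigma/\log n$ converges in $[-\infty,-1/4-\varepsilon_0]$. Let $X\in\mathcal B_n$ satisfy $f(X)\le f(\widehat X)+1/n$.

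If the limit is less than $-1/2$, then Lemma B.1 gives $\|\mathcal LX\|_{\mathrm F}\le n^{-c}$ w.h.p., for some $c>0$. By Lemma B.3,
$$\|X-I\|_{\max}\le1-\tau(X)+\|X^\circ\|_{\mathrm F}\prec n^{-c}.$$

If the limit is at least $-1/2$, then Assumption 2 holds. Theorem 3.2 gives $\|X-\widehat X\|_{\max}\prec n^{-1/2}$. Theorem 3.1 then gives
$$\|X-tI\|_{\max}\prec n^{-1/2},\qquad n^{-1/2+2\varepsilon_0}\prec t .$$

In either case, w.h.p. every diagonal entry of every such $X$ exceeds every off-diagonal entry. This contradicts the choice of the subsequence. Finally, projecting $X$ onto the permutation matrices maximizes $\sum_iX_{i\pi'(i)}$ over permutations $\pi'$, and the unique maximizer is $\pi$. ∎
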